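# A formula for the ℓᵖ-dimension of Banach representations of sofic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayes defined an $\ell^p$-dimension for uniformly bounded representations of a sofic group $\Gamma$. For $p\le2$ he bounded it from below on invariant subspaces of $\ell^p(\mathbb N\times\Gamma)$. We compute it for every separable representation $X$ and every $2\le p<\infty$: it is the supremum of the von Neumann dimensions of the equivariant images of $X$ in $\ell^2(\Gamma)^n$. For $1\le p<2$ this number is always a lower bound, and it is the exact value when $X$ has type 2. In particular, for infinite $\Gamma$ and $p>2$, the $\ell^p$-dimension of $\ell^p(\Gamma)^n$ is zero.

## 1. Introduction

Throughout, $\Gamma$ is a countable group. A *$\Gamma$-space* is a separable complex Banach space with a uniformly bounded linear action of $\Gamma$. We write $\operatorname{Hom}_\Gamma$ for bounded equivariant linear maps.

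### Previous results

Gromov [Gr, p. 353] asked whether $\ell^p(\Gamma)^n\cong\ell^p(\Gamma)^m$ forces $n=m$. For amenable groups, Gournay [Go] introduced a dimension with value $n$ on $\ell^p(\Gamma)^n$. Hayes [H1] defined isomorphism invariants of arbitrary $\Gamma$-spaces:

- $\dim_{\Sigma,\ell^p}$, for a sofic approximation $\Sigma$;
- $\dim_{\Sigma,S^p,\mathrm{conj}}$ and $\dim_{\Sigma,\ell^2}$, for an embedding sequence $\Sigma$ of an $\mathcal R^\omega$-embeddable group.

Each has a lower version $\underline{\dim}$. His main theorem says that, for $1\le p\le2$ and closed invariant $Y\subseteq\ell^p(\mathbb N\times\Gamma)$,
$$\underline{\dim}\,Y\ \ge\ \dim_{L\Gamma}\overline Y^{\,\|\cdot\|_2}.\tag{1.1}$$
He deduces that $\dim\ell^p(\Gamma)^n=n$ for $p\le2$, and that $\dim_{\Sigma,\ell^2}=\dim_{L\Gamma}$ on subrepresentations of $\ell^2(\mathbb N\times\Gamma)$.

In [H2] he shows that finite-dimensional representations of infinite sofic groups have $\ell^p$-dimension zero. He also computes the dimension of the first $\ell^p$-homology and cohomology of free groups in the range $p\le 2$, and treats noncommutative $L^p$-spaces for another variant, which we do not consider. For $p>2$, Monod and Petersen [MP] showed that no $\ell^p$-dimension can have all the properties of von Neumann dimension.

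To my knowledge, no general formula for these invariants was known, nor was the value of $\dim_{\Sigma,\ell^p}\ell^p(\Gamma)$ for $p>2$.

### New results

For a $\Gamma$-space $X$ put
$$r(X)=\sup\left\{\dim_{L\Gamma}\overline{\Phi(X)}\ :\ n\ge1,\ \Phi\in\operatorname{Hom}_\Gamma(X,\ell^2(\Gamma)^n)\right\}\in[0,\infty].$$
This number involves neither $p$ nor an approximation of $\Gamma$.

**Theorem 1.** *Let $X$ be a $\Gamma$-space, and let $\dim$ be any of the three invariants above, with exponent $1\le p<\infty$.*

*(a) $\underline{\dim}\,X\ge r(X)$.*

*(b) If $p\ge2$, then $\underline{\dim}\,X=\dim X=r(X)$.*

*(c) If $X$ has type 2, then $\underline{\dim}_{\Sigma,\ell^p}X=\dim_{\Sigma,\ell^p}X=r(X)$ also for $1\le p<2$.*

Part (a) contains (1.1) and extends it to all $X$ and all finite $p$. In cases (b) and (c), the dimension is independent of $\Sigma$ and of $p$, and it is additive on direct sums.

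**Corollary 2.** *Let $\Gamma$ be infinite and $1\le p,q<\infty$.*

*(a) For each of the three invariants with exponent $p$,*
$$\underline{\dim}\,\ell^q(\Gamma)^n=\dim\ell^q(\Gamma)^n=\begin{cases}n,&q\le2,\\0,&q>2.\end{cases}$$

*(b) If $q>2$, then $\dim_{\Sigma,\ell^p}(Y/Y')=0$ for all closed invariant $Y'\subseteq Y\subseteq\ell^q(\mathbb N\times\Gamma)$. In particular, for $p>2$, the reduced $\ell^p$-homology and cohomology of every free cocompact $\Gamma$-CW complex have $\ell^p$-dimension zero.*

*(c) If $H$ is a separable unitary representation, then $\dim_{\Sigma,\ell^p}H=\dim_{L\Gamma}H_{\rm reg}$. Here $H_{\rm reg}$ is the largest subrepresentation that embeds in $\ell^2(\mathbb N\times\Gamma)$.*

So for $p>2$, Hayes's and Gournay's dimensions differ on every infinite amenable group.

The next result shows that Theorem 1(a) can exceed (1.1) by an arbitrarily large amount, and that the hypothesis in Theorem 1(c) cannot simply be dropped.

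**Proposition 3.** *Let $\Gamma$ be an infinite sofic group.*

*(a) If $\Gamma$ contains a nonabelian free group and $1\le p<2$, then for each $n$ there is a closed invariant $Y\subseteq\ell^p(\Gamma)$ with $r(Y)=\dim_{\Sigma,\ell^p}Y=n$. For such $Y$ the right side of (1.1) is at most 1.*

*(b) There is a $\Gamma$-space $X$ with $r(X)=0$ and $\underline{\dim}_{\Sigma,\ell^1}X=\infty$.*

For $p<2$ and general $X$ without type 2, we prove only the lower bound. We do not decide whether equality can fail when $1<p<2$.

The lower bound uses Gaussian random maps and a volume estimate. Related bounds for widths of random vectors appear in [Mal]. The upper bounds use a minimax argument to find one matrix over $\mathbb C\Gamma$ that almost annihilates all almost equivariant maps at once. Separating the regular and singular parts of a representation by group ring elements is an idea used by Hayes for sofic entropy [H3].

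## 2. Preliminaries

### 2.1 The invariants

Replacing $\|x\|$ by $\sup_g\|gx\|$, we assume that the action on $X$ is isometric. Given $\Sigma=(\sigma_i)$, of degrees $d_i\to\infty$, we treat three models together.

- **(Perm)** $V_i=\mathbb C^{d_i}$, and $u_i(g)$ is the permutation matrix of $\sigma_i(g)$.
- **(Conj)** $V_i=M_{d_i}(\mathbb C)$, and $u_i(g)v=\sigma_i(g)v\sigma_i(g)^*$.
- **(Unit)** $V_i=\mathbb C^{d_i}$, $u_i(g)=\sigma_i(g)$, and $p=2$.

Let $D_i=\dim V_i$. Rescaling the norm of $V_i$ does not affect the invariants. So we use the norms $\|\cdot\|_p$ defined by the uniform probability measure or by the normalized trace $\operatorname{tr}$. They increase with $p$. Tuples of vectors in any normed space carry the norm $(\sum_j\|\xi_j\|^2)^{1/2}$.

In all three models,
$$D_i^{-1}\operatorname{Tr}\big(u_i(g_1)^{\pm1}\cdots u_i(g_k)^{\pm1}\big)\longrightarrow\begin{cases}1,&g_1^{\pm1}\cdots g_k^{\pm1}=e,\\0,&\text{otherwise.}\end{cases}\tag{2.1}$$
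For (Conj), this holds because conjugation by $U$ has normalized trace $|\operatorname{tr}U|^2$.

Extend $u_i$ linearly and entrywise, so that $a\in M_m(\mathbb C\Gamma)$ gives an operator $u_i(a)$ on $V_i^m$. Its norm is bounded independently of $i$. We use the trace $\tau(a)=\sum_ja_{jj}(e)$, so $\tau(1)=m$.

Fix a bounded sequence $(x_j)$ such that $X_0=\operatorname{span}\{gx_j\}$ is dense in $X$. Let $t=(F,l,\delta)$, where $e\in F\subseteq\Gamma$ is finite, $l\in\mathbb N$ and $\delta>0$. These triples are directed by enlarging $F,l$ and shrinking $\delta$. Put
$$X_t=\operatorname{span}\{gx_j:g\in F^l,\ j\le l\}.$$
Let $\operatorname{Hom}^p_i(t)$ be the set of linear contractions $T:X_t\to(V_i,\|\cdot\|_p)$ with
$$\|T(g_1\cdots g_kx_j)-u_i(g_1)\cdots u_i(g_k)Tx_j\|_p<\delta\qquad(j,k\le l,\ g_1,\dots,g_k\in F).$$
For $m\le l$ put
$$K_i^p(m,t)=\{(Tx_1,\dots,Tx_m):T\in\operatorname{Hom}_i^p(t)\}.$$
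Let $d_\varepsilon(K)$ be the least dimension of a subspace whose $\|\cdot\|_p$-distance from each point of $K$ is less than $\varepsilon$. Then
$$\dim X=\sup_{m,\varepsilon}\ \inf_t\ \limsup_i\frac{d_\varepsilon(K_i^p(m,t))}{D_i},\tag{2.2}$$
and $\underline{\dim}\,X$ is obtained by using $\liminf_i$.

This is Hayes's definition with the product norm $\sum_j2^{-j}|f(j)|$. Indeed, the coordinates beyond $m$ contribute $O(2^{-m})$, and $K_i^p(m,t)$ decreases with $t$. By [H1, §3], both numbers are independent of the choice of $(x_j)$.

We will use the following consequence of the definition. If $(t_n)$ is increasing and cofinal, the indices $i_n$ are arbitrary, and $T_n\in\operatorname{Hom}^p_{i_n}(t_n)$, then
$$\|T_n(gy)-u_{i_n}(g)T_ny\|_p\to0\qquad(g\in\Gamma,\ y\in X_0).\tag{2.3}$$
To see this, note that for $y=hx_j$ the left side is eventually at most $2\delta_n$.

### 2.2 Classical tools

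**Volume ratio.** Let $B_1\supseteq B_2$ be the unit balls of $\|\cdot\|_1$ and $\|\cdot\|_2$ in $V_i$. Then $(\operatorname{vol}B_1/\operatorname{vol}B_2)^{1/(2D_i)}$ is bounded by an absolute constant. For $\mathbb C^d$ the ratio of volumes is $2^dd^dd!/(2d)!\le2^d$. For matrices see [ST]. We need two consequences.

**(V1)** *For an absolute constant $C_0$, the ball $B_1$ is covered by at most $e^{C_0D_i}$ translates of $B_2$.*

This follows by taking a maximal packing, since $B_1+\frac12B_2\subseteq\frac32B_1$.

**(V2)** *For $0<\kappa<1$ there is $C_\kappa$ such that, for large $i$, some subspace $Z_i\subseteq V_i$ with $\dim Z_i\le\kappa D_i$ satisfies $\operatorname{dist}_{\|\cdot\|_\infty}(v,Z_i)\le C_\kappa\|v\|_2$ for all $v\in V_i$.*

This is Kashin's phenomenon. The volume ratio theorem [P, Theorem 6.1] says that if the unit ball of a norm $\|\cdot\|$ on $\mathbb R^N$ contains the Euclidean ball and has $A^N$ times its volume, then for $1\le k<N$ there is a subspace of codimension $k$ on which $|x|\le(4\pi A)^{N/k}\|x\|$. Apply it to $\|\cdot\|_1$ with $k=\lfloor\kappa D_i\rfloor$, and intersect the subspace with its multiple by $\sqrt{-1}$. We get a complex subspace $Y_i$ of codimension at most $\kappa D_i$ on which $\|\cdot\|_2\le C_\kappa\|\cdot\|_1$. By duality, $Z_i=Y_i^\perp$ satisfies (V2).

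**Noncommutative Khintchine inequality** [LP]. For $2\le p<\infty$, a centered Gaussian random matrix $Z$ satisfies
$$\mathbb E\|Z\|_p\le c_p\max\big(\|\mathbb EZZ^*\|_\infty,\|\mathbb EZ^*Z\|_\infty\big)^{1/2}.$$

**Maurey factorization** [Mau]. Let $X$ have type 2, let $1\le p<2$, and put $1/s=1/p-1/2$. There is $M=M(X,p)$ such that every operator $T$ from a subspace $E\subseteq X$ to $\ell^p_d$ has the form $Ty=v\cdot Sy$. Here $S:E\to\ell^2_d$ is a contraction, $v\ge0$, and $\|v\|_{\ell^s_d}\le M\|T\|$.

**Restricted invertibility** (Bourgain–Tzafriri, in the form due to Spielman and Srivastava; see [MSS, Theorem 3.1]). Let $Q$ be an orthogonal projection of rank $h$ on $\mathbb C^N$, and let $k<h$. There is a set $B$ of $k$ coordinates such that
$$\|Q\zeta\|^2\ge\big(1-\sqrt{k/h}\big)^2\,\frac hN\,\|\zeta\|^2\qquad\text{for all $\zeta$ supported on }B.$$

### 2.3 Properties of $r$

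**Lemma 4.** *Let $\Gamma$ be any countable group.*

1. *If some map in $\operatorname{Hom}_\Gamma(X,Y)$ has dense range, then $r(Y)\le r(X)$.*
2. *$r(X\oplus Y)=r(X)+r(Y)$. If $X$ is generated by $n$ vectors, then $r(X)\le n$.*
3. *If $q\le2$ and $Y\subseteq\ell^q(\mathbb N\times\Gamma)$ is closed and invariant, then $r(Y)\ge\dim_{L\Gamma}\overline Y^{\,\|\cdot\|_2}$. Moreover $r(\ell^q(\Gamma)^n)=n$.*
4. *For a unitary representation, $r(H)=\dim_{L\Gamma}H_{\rm reg}$.*
5. *If $\Gamma$ is infinite, $2<q<\infty$ and $Y\subseteq\ell^q(\mathbb N\times\Gamma)$ is closed and invariant, then $r(Y)=0$.*

*Proof.* Part 1 follows by composing maps. For part 2, von Neumann dimension is additive on direct sums, subadditive on closed spans, and at most 1 on cyclic modules.

For part 3, let $\Phi$ be the projection onto the first $n$ copies of $\Gamma$, followed by the inclusion $\ell^q\subseteq\ell^2$. Letting $n\to\infty$ and using continuity of von Neumann dimension gives the inequality. The last claim then follows from part 2.

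For part 4, every $\Phi$ vanishes on $H_{\rm reg}^\perp$, by polar decomposition. Equivariant maps with dense range do not increase von Neumann dimension, so $r(H)\le\dim_{L\Gamma}H_{\rm reg}$. Parts 1 and 3 give the reverse inequality.

For part 5, let $\Phi\in\operatorname{Hom}_\Gamma(Y,\ell^2(\Gamma))$ and $y\in Y$. Choose $g_1,\dots,g_N$ so that the vectors $g_ky$ are as nearly disjointly supported as we wish, and likewise the vectors $g_k\Phi y$. Applying $\Phi$ to $\sum_kg_ky$ gives $N^{1/2}\|\Phi y\|\le N^{1/q}\|\Phi\|\|y\|$. Since $N$ is arbitrary, $\Phi y=0$. ∎

Parts 1 and 3, together with duality for $p>2$, answer Gromov's question for all countable groups and all $1\le p<\infty$. This elementary argument needs no embeddability assumption.

## 3. The lower bound

Let $\gamma,\gamma_1,\gamma_2,\dots$ be independent complex Gaussian vectors in $V_i$, whose coordinates in an orthonormal basis are independent with variance $1/D_i$. In (Perm) the entries of $\gamma$ have variance 1. In (Conj) they have variance $1/d_i$. For $a\in\mathbb C\Gamma$, the norms $\|a\|_1$ and $\|a\|_2$ are those of its coefficient sequence.

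**Lemma 5.** *There is $C_p\ge1$ such that the following hold as $i\to\infty$.*

*(a) For each $a\in\mathbb C\Gamma$, $\ \mathbb P\big(\|u_i(a)\gamma\|_p\le C_p\|a\|_2\big)\to1$.*

*(b) If $U_i,U_i'$ are two fixed words in the $u_i(g)$ that represent the same element of $\Gamma$, then $\|(U_i-U_i')\gamma\|_p\to0$ in probability.*

*Proof.* By monotonicity of the norms we may assume $p\ge2$.

(a) Assume $a\ne0$ and put $Z=u_i(a)\gamma$. We first show that $\limsup_i\mathbb E\|Z\|_p\le c_p\|a\|_2$ for a constant $c_p$.

For $p=2$ this follows from (2.1). In (Perm), each entry of $Z$ is Gaussian of variance at most $\|a\|_1^2$, and all but $o(d_i)$ entries have variance exactly $\|a\|_2^2$. Taking $p$-th moments gives the claim. In (Conj), the identity $\mathbb E[\gamma v\gamma^*]=\operatorname{tr}(v)1$ gives
$$\mathbb EZZ^*=\sum_{g,h}a(g)\overline{a(h)}\,\operatorname{tr}\big(\sigma_i(g)^*\sigma_i(h)\big)\,\sigma_i(g)\sigma_i(h)^*.$$
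This is $\|a\|_2^2\,1+o(1)$ in operator norm, and the same holds for $\mathbb EZ^*Z$. The noncommutative Khintchine inequality gives the claim.

Since $\|v\|_p\le d_i^{1/2-1/p}\|v\|_2$, the Gaussian Poincaré inequality yields
$$\operatorname{Var}\|Z\|_p\le\|a\|_1^2\,d_i^{1-2/p}/D_i\to0.$$
So (a) holds with $C_p=c_p+1$.

(b) By (2.1), $\mathbb E\|(U_i-U_i')\gamma\|_2^2\to0$. If $p>2$, interpolate with the bound $\|(U_i-U_i')\gamma\|_{2p}\le2\|\gamma\|_{2p}$, whose right side is bounded in probability by (a). ∎

**Lemma 6.** *Fix $n\in\mathbb N$ and $C,\eta,\alpha>0$, and write $\vec\gamma=(\gamma_1,\dots,\gamma_n)$. Suppose that for every $t$ with $l\ge n$ there are operators $A_i$ on $V_i^n$ such that:*

- *the number $k_i$ of singular values of $A_i$ that are at least $\eta$ satisfies $\liminf_i k_i/D_i\ge\alpha$;*
- *$\mathbb P\big(A_i\vec\gamma\in C\cdot K_i^p(n,t)\big)\ge1/2$ for large $i$.*

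*Then $\underline{\dim}\,X\ge\alpha$.*

*Proof.* Project $A_i\vec\gamma$ onto the $k_i$ corresponding singular directions. The result has density at most $(D_i/\pi\eta^2)^{k_i}$. Hence, for all $y\in V_i^n$ and $\lambda>0$,
$$\mathbb P\big(\|A_i\vec\gamma-y\|_2\le\lambda\big)\le\frac{D_i^{k_i}}{k_i!}(\lambda/\eta)^{2k_i}\le e^{D_i}(\lambda/\eta)^{2k_i}.\tag{3.1}$$

The set $K=C\cdot K_i^p(n,t)$ is bounded in $\|\cdot\|_p$ by a constant $R$ independent of $i$ and $t$. Let $0<\varepsilon<\min(1,\eta/(2\sqrt n))$ and $w_i=d_\varepsilon(K)$. Take a subspace realizing $w_i$, and an $\varepsilon$-net for $\|\cdot\|_1$ in its ball of radius $R+1$. This covers $K$ by at most $((2R+3)/\varepsilon)^{2w_i}$ balls of radius $2\varepsilon$ for $\|\cdot\|_1$.

By (V1), each of these balls is covered by at most $e^{C_0nD_i}$ balls of radius $2\sqrt n\,\varepsilon$ for $\|\cdot\|_2$. So (3.1) gives, for large $i$,
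$$\frac12\le\Big(\frac{2R+3}{\varepsilon}\Big)^{2w_i}e^{(C_0n+1)D_i}\Big(\frac{2\sqrt n\,\varepsilon}{\eta}\Big)^{2k_i}.$$
Therefore
$$\liminf_i\frac{w_i}{D_i}\ge\frac{2\alpha\log\big(\eta/(2\sqrt n\,\varepsilon)\big)-C_0n-1}{2\log\big((2R+3)/\varepsilon\big)}.$$
The right side is independent of $t$ and tends to $\alpha$ as $\varepsilon\to0$. Since $w_i=d_{\varepsilon/C}(K_i^p(n,t))$, the lemma follows. ∎

**Proof of Theorem 1(a).** Let $\Phi=(\Phi_1,\dots,\Phi_n):X\to\ell^2(\Gamma)^n$ be an equivariant contraction, and suppose $\rho=\dim_{L\Gamma}\overline{\Phi(X)}>0$. We must show $\underline{\dim}\,X\ge\rho$.

Let $(q_{j1},\dots,q_{jn})$ be the orthogonal projection of $\delta_e\otimes e_j$ onto $\overline{\Phi(X)}$. For a matrix $a$ with entries in $\ell^2(\Gamma)$, write $\|a\|_2^2=\sum_{j,k}\|a_{jk}\|_2^2$. Then $\tau(q)=\|q\|_2^2=\rho$.

Fix $0<\eta<\rho/(2n)$. Choose $x_1,\dots,x_n\in X$ with $\|(\Phi_kx_j)_{j,k}-q\|_2<\eta$, and extend them to a generating sequence.

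Fix $t=(F,l,\delta)$ with $l\ge n$. For a finite set $\Lambda\subseteq\Gamma$ put $\Psi_ky=1_\Lambda\cdot\Phi_ky\in\mathbb C\Gamma$. Take $\Lambda$ so large that the matrix $a=(\Psi_kx_j)_{j,k\le n}$ satisfies $\|a-q\|_2<\eta$, and that
$$\|\Psi_k(gx_j)-g\Psi_kx_j\|_2<\frac{\delta}{2nC_p}\qquad(g\in F^l,\ j\le l,\ k\le n).$$
Define a random linear map $T:X_t\to V_i$ by
$$Ty=\sum_{k=1}^nu_i(\Psi_ky)\gamma_k.$$

Apply Lemma 5(a) on a finite $\frac12$-net of the unit sphere of $X_t$. It shows that $\|T\|\le C:=2nC_p$ with probability tending to 1.

For $g=g_1\cdots g_h$, with $h\le l$ and $g_1,\dots,g_h\in F$, the difference $T(gx_j)-u_i(g_1)\cdots u_i(g_h)Tx_j$ equals
$$\sum_ku_i\big(\Psi_k(gx_j)-g\Psi_kx_j\big)\gamma_k+\sum_k\big[u_i(g\Psi_kx_j)-u_i(g_1)\cdots u_i(g_h)u_i(\Psi_kx_j)\big]\gamma_k.$$
By Lemma 5(a), the first sum has norm at most $\delta/2$ with probability tending to 1. By Lemma 5(b), the second tends to 0 in probability. Thus $T/C\in\operatorname{Hom}_i^p(t)$ with probability tending to 1.

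We have $(Tx_1,\dots,Tx_n)=A_i\vec\gamma$ with $A_i=u_i(a)$. If $k_i$ singular values of $A_i$ are at least $\eta$, then Cauchy–Schwarz gives
$$|\operatorname{Tr}A_i|\le\sqrt{k_i}\,\big(\operatorname{Tr}A_i^*A_i\big)^{1/2}+\eta nD_i.$$
By (2.1),
$$D_i^{-1}|\operatorname{Tr}A_i|\to|\tau(a)|\ge\rho-n\eta,\qquad D_i^{-1}\operatorname{Tr}A_i^*A_i\to\|a\|_2^2\le(\sqrt\rho+\eta)^2.$$
So Lemma 6 applies with $\alpha=(\rho-2n\eta)^2/(\sqrt\rho+\eta)^2$. Letting $\eta\to0$ finishes the proof. ∎

## 4. The upper bound for $p\ge2$

In this section and the next we may assume $r(X)<\infty$. Fix $m\in\mathbb N$ and a real number $\rho>r(X)$. Write $x=(x_1,\dots,x_m)$ as a column. Maps defined on $X$ act on columns coordinatewise.

**Proposition 7.** *For every $\eta>0$ there is $b\in M_m(\mathbb C\Gamma)$, of norm at most 1 in $M_m(C^*\Gamma)$, such that $\tau(b^*b)>m-\rho$ and*
$$\|S(bx)\|\le\eta$$
*for every equivariant contraction $S$ from $X$ to a unitary representation.*

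*Proof.* **Step 1: a projection of trace at most $r(X)$.** Let $N\subseteq\ell^2(\Gamma)^m$ be the closure of $\{\Phi x:\Phi\in\operatorname{Hom}_\Gamma(X,\ell^2(\Gamma))\}$. This subspace is invariant under right translations, so its projection $P$ belongs to $M_m(L\Gamma)$.

Choose maps $\Phi_k$ such that $(\Phi_kx)_k$ is dense in $N$. The matrix $(\Phi_kx_j)_{j\le m,\,k\le n}$ has entries in $L^2(L\Gamma)$. Let $v$ be the partial isometry in its polar decomposition. The closed right module generated by its columns has dimension $\tau(vv^*)$. The closed left module generated by its rows has dimension $\tau(v^*v)$, which is the same number. The rows lie in the range of $(\Phi_1,\dots,\Phi_n)$, so this number is at most $r(X)$. Letting $n\to\infty$ gives $\tau(P)\le r(X)$.

**Step 2: one map at a time.** Put $A=M_m(C^*\Gamma)$ and
$$\mathcal C=\{c\in A:0\le c\le1,\ \tau(c)>m-\rho\}.$$
For an equivariant contraction $S:X\to H_\pi$ define $\varphi_S(c)=\langle\pi(c)Sx,Sx\rangle$. We claim that $\mathcal C$ is nonempty and $\inf_{c\in\mathcal C}\varphi_S(c)=0$.

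We may take $H_\pi$ separable. After enlarging it, we may write $\pi=\lambda^{\oplus\infty}\oplus\pi'$, where $\lambda$ is the regular representation and $\pi'$ is disjoint from $\lambda$. By disjointness, $\pi(A)''$ contains the projection
$$z=(1-P)^{\oplus\infty}\oplus0.$$
Each component of $Sx$ in a copy of $\ell^2(\Gamma)^m$ lies in $N$, so $zSx=0$.

By Kaplansky's density theorem there are positive contractions $c_\alpha\in A$ with $\pi(c_\alpha)\to z$ strongly. Then $\varphi_S(c_\alpha)\to0$ and $\tau(c_\alpha)\to m-\tau(P)>m-\rho$. This proves the claim.

**Step 3: all maps at once.** The functional $\varphi_S$ depends only on the form $\beta(y,y')=\langle Sy,Sy'\rangle$. The forms that arise are exactly the invariant positive semidefinite Hermitian forms on $X$ with $\beta(y,y)\le\|y\|^2$. They form a convex set that is compact for pointwise convergence.

The value $\varphi_S(c)$ is affine in $c$ and in $\beta$. It is continuous in $\beta$: this is clear for $c\in M_m(\mathbb C\Gamma)$, and follows for $c\in A$ by uniform approximation. So Ky Fan's minimax theorem [F] applies, and Step 2 gives
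$$\inf_{c\in\mathcal C}\sup_S\varphi_S(c)=\sup_S\inf_{c\in\mathcal C}\varphi_S(c)=0.$$
Choose $c\in\mathcal C$ with $\sup_S\varphi_S(c)<\eta^2$. Since $\|S(bx)\|^2=\varphi_S(b^*b)$, any contraction $b\in M_m(\mathbb C\Gamma)$ close enough in norm to $c^{1/2}$ has the required properties. ∎

Given such a $b$ and $0<\theta<1$, put $L_i=u_i(b)$. Let $W_i\subseteq V_i^m$ be the spectral subspace of $L_i^*L_i$ for $[0,\theta^2]$.

By (2.1), the eigenvalue counting measures of $L_i^*L_i$, divided by $D_i$, converge weakly to the spectral measure $\mu$ of $b^*b$ with respect to $\tau$. This measure is supported on $[0,1]$, and $\int(1-s)\,d\mu(s)=m-\tau(b^*b)<\rho$. Hence
$$\limsup_i\frac{\dim W_i}{D_i}\le\mu([0,\theta^2])\le\frac{\rho}{1-\theta^2}.\tag{4.1}$$
The final bound does not depend on $\eta$.

**Proof of Theorem 1(b).** Fix $\varepsilon>0$ and $\theta,\kappa\in(0,1)$. Choose $\eta>0$ with $2C_\kappa\eta/\theta<\varepsilon$, and take $b$, $L_i$ and $W_i$ as above. We claim that there is $t$ such that
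$$\|L_i\xi\|_2<2\eta\qquad\text{for all $i$ and all }\xi\in K_i^2(m,t).\tag{4.2}$$

Suppose not. Then there are an increasing cofinal sequence $(t_n)$ and maps $T_n\in\operatorname{Hom}^2_{i_n}(t_n)$ with $\|L_{i_n}T_nx\|_2\ge2\eta$. Fix a free ultrafilter $\omega$. The formula $Sy=(T_ny)_\omega$, for $y\in X_0$, extends to a contraction from $X$ to the Hilbert space ultraproduct of the $V_{i_n}$.

By (2.3), the unitaries $u(g)=(u_{i_n}(g))_\omega$ satisfy $u(g)Sy=S(gy)$. So they restrict to a unitary representation on $\overline{S(X)}$, for which $S$ is equivariant. But
$$\|S(bx)\|=\lim_\omega\|L_{i_n}T_nx\|_2\ge2\eta,$$
contrary to Proposition 7. This proves (4.2).

Since $p\ge2$, we have $K_i^p(m,t)\subseteq K_i^2(m,t)$. By (4.2), each $\xi\in K_i^p(m,t)$ is within $2\eta/\theta$ of $W_i$ for $\|\cdot\|_2$. Applying (V2) to each coordinate of the error gives, for large $i$,
$$\operatorname{dist}_{\|\cdot\|_p}(\xi,\,W_i+Z_i^m)\le2C_\kappa\eta/\theta<\varepsilon.$$
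By (4.1),
$$\inf_t\limsup_i\frac{d_\varepsilon(K_i^p(m,t))}{D_i}\le\frac{\rho}{1-\theta^2}+m\kappa.$$
Let $\theta,\kappa\to0$ and $\rho\downarrow r(X)$, and then take the supremum over $m$ and $\varepsilon$. We obtain $\dim X\le r(X)$. Part (a) gives the reverse inequality for $\underline{\dim}$. ∎

## 5. Spaces of type 2

Now let $X$ have type 2, let $1\le p<2$, and work in (Perm). In this section we rescale and use the ordinary unnormalized $\ell^p$-norms, written $|\cdot|_p$. Let $s\ge2$ and $M$ be as in Maurey's theorem.

The plan is to transfer the Hilbert space estimate to $\ell^p$ by multiplying with a weight. For this we need an almost invariant weight, and a low-rank operator that almost commutes with every such weight.

**Lemma 8.** *Let $(t_n)$ be increasing and cofinal, and let $T_n\in\operatorname{Hom}_{i_n}^p(t_n)$. After passing to a subsequence, there are subspaces $E_n'\subseteq X_{t_n}$ increasing to $X_0$, contractions $S_n:E_n'\to\ell^2_{d_{i_n}}$, and weights $v_n\ge0$ such that*
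$$T_n=v_nS_n\ \text{ on }E_n',\qquad|v_n|_s\le M,\qquad|u_{i_n}(g)v_n-v_n|_s\to0\quad(g\in\Gamma).$$

*Proof.* Call $v\ge0$ *admissible* for $T$ on $E$ if
$$\sum_\nu\frac{|Ty(\nu)|^2}{v(\nu)^2}\le\|y\|^2\qquad(y\in E).$$
Here $0/0=0$ and $c/0=\infty$ for $c>0$. Equivalently, $T=vS$ for some contraction $S:E\to\ell^2$. The admissible weights form a closed set, and they have two further properties.

- If $v$ and $w$ are admissible for $T$, then so is $\sqrt{vw}$, by Cauchy–Schwarz.
- If $v$ is admissible for $T$, $v'$ is admissible for $T'$, and $\alpha>0$, then $(1+\alpha)v+(1+\alpha^{-1})v'$ is admissible for $T+T'$, by the triangle inequality.

Let $E_k$ be finite-dimensional subspaces increasing to $X_0$. For $n$ large enough that $E_k\subseteq X_{t_n}$, let $\mu_{n,k}$ be the minimum of $|v|_s$ over the weights admissible for $T_n$ on $E_k$. It is nondecreasing in $k$, and at most $M$ by Maurey's theorem.

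Pass to a subsequence so that $\mu_{n,k}\to\mu_k$ for each $k$, and put $\mu_\infty=\lim_k\mu_k$. Choose $k(n)\uparrow\infty$ so slowly that $E_{k(n)}\subseteq X_{t_n}$ and $\mu_{n,k(n)}\to\mu_\infty$. Let $E_n'=E_{k(n)}$, and let $v_n$ be a minimizing weight for $T_n$ on $E_n'$. It remains to prove almost invariance.

Fix $g$ and $k$. For large $n$ we have $E_k\cup g^{-1}E_k\subseteq E_n'$. Then $u_{i_n}(g)v_n$ is admissible on $E_k$ for the map $y\mapsto u_{i_n}(g)T_n(g^{-1}y)$. By (2.3), this map differs from $T_n|_{E_k}$ by an operator whose norm tends to 0.

Apply Maurey's theorem to the difference, and use the second property with $\alpha=\alpha_n\to0$ slowly. We obtain weights $w_n$, admissible for $T_n$ on $E_k$, with
$$|w_n-u_{i_n}(g)v_n|_s\to0.$$
By the first property, $|\sqrt{v_nw_n}|_s\ge\mu_{n,k}$. Since $s\ge2$,
$$|v_n-w_n|_s^s\le|v_n^{s/2}-w_n^{s/2}|_2^2=|v_n|_s^s+|w_n|_s^s-2|\sqrt{v_nw_n}|_s^s\le2\mu_\infty^s-2\mu_k^s+o(1).$$
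Thus $\limsup_n|u_{i_n}(g)v_n-v_n|_s^s\le2(\mu_\infty^s-\mu_k^s)$. Let $k\to\infty$. ∎

**Lemma 9.** *Let $\theta,\kappa,\eta\in(0,1)$ and $\beta=\theta\kappa^{3/2}$. With $L_i$ and $W_i$ as in Section 4, there are operators $R_i$ on $\mathbb C^{md_i}$ such that:*

1. *$\operatorname{rank}R_i\le\dim W_i+2\kappa md_i+1$;*
2. *$|(1-R_i)\zeta|_2\le\eta|\zeta|_2+2\beta^{-1}|L_i\zeta|_2$ for all $\zeta$;*
3. *$R_i$ is a polynomial in $L_i$, $L_i^*$ and a diagonal projection, and the polynomial does not depend on $i$.*

*Proof.* Put $\Lambda=\max(1,\sup_i\|L_i\|^2)$. Choose a real polynomial $f$ with $|\lambda f(\lambda)-1|\le\eta$ on $[\beta^2,\Lambda]$. We now drop the index $i$.

Let $Q$ be the projection onto $W^\perp$, and let $h$ be its rank. Then $|L\zeta|_2\ge\theta|Q\zeta|_2$ for all $\zeta$. If $h>\kappa md$, apply restricted invertibility with $k=\lfloor(1-\kappa)^2h\rfloor$ to obtain a set $B$. Otherwise take $B=\emptyset$. In both cases
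$$|B|\ge h-2\kappa md-1,\qquad|L\zeta|_2\ge\beta|\zeta|_2\quad\text{for $\zeta$ supported on }B.$$

Put $G=1_BL^*L1_B$ and $N=f(G)1_BL^*$. On $\ell^2(B)$ the spectrum of $G$ lies in $[\beta^2,\Lambda]$. Therefore
$$\|1_B-NL1_B\|\le\eta,\qquad\|N\|^2=\|f(G)^2G\|\le(1+\eta)^2\beta^{-2}\le4\beta^{-2}.$$
Define $R=(1-NL)(1-1_B)$. Its rank is at most $md-|B|$, which gives property 1. The identity
$$1-R=(1_B-NL1_B)+NL$$
gives property 2. Property 3 holds by construction. ∎

**Proof of Theorem 1(c).** Fix $\varepsilon>0$ and $\theta,\kappa\in(0,1)$, and put $\beta=\theta\kappa^{3/2}$. Choose $\eta\in(0,1)$ with
$$M\eta\big(\|x\|+2\beta^{-1}\big)<\varepsilon.$$
Take $b$ from Proposition 7 and $R_i$ from Lemma 9. We claim that there is $t$ such that
$$|(1-R_i)\xi|_p<\varepsilon\qquad\text{for all $i$ and all }\xi\in K_i^p(m,t).\tag{5.1}$$

Suppose not. Choose an increasing cofinal sequence $(t_n)$ and maps $T_n\in\operatorname{Hom}^p_{i_n}(t_n)$ with $|(1-R_{i_n})T_nx|_p\ge\varepsilon$. Apply Lemma 8, and fix a free ultrafilter $\omega$. Let $\mathcal H$ and $\mathcal L$ be the ultraproducts of the spaces $\ell^2_{d_{i_n}}$ and $\ell^p_{d_{i_n}}$, respectively. By Hölder's inequality, multiplication by $(v_n)$ defines an operator $J:\mathcal H\to\mathcal L$ with $\|J\|\le M$.

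Let $\mathcal A$ be the $*$-algebra of matrix sequences generated by the sequences $u(g)=(u_{i_n}(g))_n$ and by the bounded sequences of diagonal matrices. It acts on both $\mathcal H$ and $\mathcal L$, and $J$ intertwines the two actions. This is clear for diagonal matrices. For $u(g)^{\pm1}$ it follows from $|u_{i_n}(g)^{\pm1}v_n-v_n|_s\to0$.

Thus $\ker J$ is invariant under $\mathcal A$. Since $\mathcal A$ is a $*$-algebra, the orthogonal projection $\Pi$ onto $(\ker J)^\perp$ commutes with $\mathcal A$.

For $y\in X_0$ put $Sy=\Pi(S_ny)_\omega$. Then $S$ is a contraction and $JSy=(T_ny)_\omega$. By (2.3), the vector $S(gy)-u(g)Sy$ lies in $\ker J$. It also lies in $(\ker J)^\perp$, so it vanishes.

Hence $S$ extends to an equivariant contraction from $X$ to the unitary representation on $\overline{S(X_0)}$. Proposition 7 gives
$$\|(L_{i_n})_\omega Sx\|=\|S(bx)\|\le\eta.$$
By property 3 of Lemma 9, the sequence $R=(R_{i_n})_n$ belongs to $M_m(\mathcal A)$. Using property 2, we get
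$$\lim_\omega|(1-R_{i_n})T_nx|_p=\|J(1-R)Sx\|\le M\big(\eta\|x\|+2\beta^{-1}\eta\big)<\varepsilon.$$
This contradiction proves (5.1).

By (5.1), each point of $K_i^p(m,t)$ is within $\varepsilon$ of the range of $R_i$. Property 1 and (4.1) now give
$$\inf_t\limsup_i\frac{d_\varepsilon(K_i^p(m,t))}{d_i}\le\frac{\rho}{1-\theta^2}+2\kappa m.$$
We conclude exactly as in the proof of part (b). ∎

## 6. Computations and examples

**Proof of Corollary 2.** Hilbert spaces have type 2, and so do subspaces and subquotients of $\ell^q$ for $2\le q<\infty$. So parts (b) and (c) follow from Theorem 1 and Lemma 4.

For part (a), use the generating sequence $x_j=\delta_e\otimes e_j$ for $j\le n$, followed by zeros. Then (2.2) gives $\dim\ell^q(\Gamma)^n\le n$. If $q\le2$, Theorem 1(a) and Lemma 4 give the matching lower bound.

If $q>2$, then $r(\ell^q(\Gamma)^n)=0$. Theorem 1 then covers every case except (Conj) with $p<2$. In that case the Schatten classes have cotype 2, with a constant $c$ independent of the matrix size [TJ]. Let $F_0\subseteq F$ have $N$ elements, and let $T\in\operatorname{Hom}_i^p(F,l,\delta)$ with $l\ge n$. For independent random signs $\epsilon_g$ and $j\le n$,
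$$N^{1/2}\|Tx_j\|_p\le c\,\Big(\mathbb E\Big\|\sum_{g\in F_0}\epsilon_gu_i(g)Tx_j\Big\|_p^2\Big)^{1/2}\le c\,(N^{1/q}+N\delta).$$
Take $N$ large and then $\delta$ small. The sets $K_i^p(m,t)$ then lie in an arbitrarily small ball about 0, so the dimension is zero. ∎

**Proof of Proposition 3(a).** By Lemma 4 and Corollary 2(a), it suffices to embed $\ell^p(\Gamma)^n$ equivariantly in $\ell^p(\Gamma)$ with closed range. The tree estimate below is in the spirit of the restricted isometry estimates for sparse matrices in [GMM].

Choose elements $a_{jk}\in\Gamma$, for $j\le n$ and $k\le N$, that freely generate a subgroup. Define a bounded equivariant map $\Theta:\ell^p(\Gamma\times\{1,\dots,n\})\to\ell^p(\Gamma)$ by
$$(\Theta y)(h)=\sum_{j,k}y(ha_{jk}^{-1},j).$$
Form the bipartite graph that joins $(g,j)$ to each $ga_{jk}$. A nonbacktracking path spells a reduced word in the $a_{jk}$, so this graph is a forest. Root each component at a vertex in $\Gamma$.

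Each vertex $(g,j)$ has $N-1$ children. Each nonroot vertex $h\in\Gamma$ has $nN-1$ children, and
$$y(\text{parent of }h)=(\Theta y)(h)-\sum_{v\text{ a child of }h}y(v).$$
Take $\ell^p$-norms over the nonroot vertices $h$, and apply Hölder's inequality to the last sum:
$$(N-1)^{1/p}\|y\|\le\|\Theta y\|+(nN-1)^{1-1/p}\|y\|.$$
Since $1/p>1-1/p$, the map $\Theta$ is bounded below when $N$ is large. ∎

In particular, for these groups and $p<2$, the $\ell^p$-dimension is not monotone under inclusion of closed invariant subspaces.

**Proof of Proposition 3(b).** Let $\Omega=\mathbb C^{\Gamma\times\mathbb N}$ carry the product of standard complex Gaussian measures. Write $z_{h,k}$ for the coordinate functions. Let $X=L^1(\Omega)$, with the action determined by $gz_{h,k}=z_{gh,k}$.

We first show that $r(X)=0$. Every $\Phi\in\operatorname{Hom}_\Gamma(X,\ell^2(\Gamma))$ has the form $(\Phi f)(g)=\int f\cdot g\phi$ for some $\phi\in L^\infty(\Omega)$. For finite $F\subseteq\Gamma$, boundedness of the adjoint gives $\sum_{g\in F}|g\phi|^2\le\|\Phi\|^2$ almost everywhere. Integrating, $|F|\,\|\phi\|_2^2\le\|\Phi\|^2$. Since $\Gamma$ is infinite, $\phi=0$.

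Now fix $n$. Take a generating sequence of polynomials in the $z_{h,k}$ and $\overline{z_{h,k}}$ that begins with $z_{e,1},\dots,z_{e,n}$. For a polynomial $f$, define $Tf\in\mathbb C^{d_i}$ by substituting $z_{h,k}=u_i(h)\gamma_k$ entrywise.

For fixed $f$, all but $o(d_i)$ entries of $Tf$ have the distribution of $f$. All entries have uniformly bounded second moments, and each is independent of all but a bounded number of the others. So $\|Tf\|_1\to\|f\|_{L^1}$ in probability, where we use the normalized norm again.

Moreover, $T(g_1\cdots g_kf)$ and $u_i(g_1)\cdots u_i(g_k)Tf$ agree outside a deterministic set of $o(d_i)$ entries. Hence the $\|\cdot\|_1$-norm of their difference tends to 0 in probability.

Using a finite $\frac12$-net of the unit sphere of $X_t$, we conclude that $\frac14T|_{X_t}\in\operatorname{Hom}_i^1(t)$ with probability tending to 1. Finally, $Tx_j=u_i(e)\gamma_j$ for $j\le n$. So Lemma 6 applies with $A_i=u_i(e)^{\oplus n}$, $C=4$, $\eta=1$ and $\alpha=n$. Thus $\underline{\dim}_{\Sigma,\ell^1}X\ge n$ for every $n$. ∎

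## References

[F] K. Fan, *Minimax theorems*, Proc. Nat. Acad. Sci. USA 39 (1953).

[GMM] V. Guruswami, P. Manohar and J. Mosheiff, *$\ell_p$-spread and restricted isometry properties of random sparse biregular matrices*, Computational Complexity Conference, 2022.

[Go] A. Gournay, *A dynamical approach to von Neumann dimension*, arXiv:1006.1848; *Further properties of $\ell^p$ dimension*, arXiv:1202.5266.

[Gr] M. Gromov, *Topological invariants of dynamical systems and spaces of holomorphic maps I*, Math. Phys. Anal. Geom. 2 (1999).

[H1] B. Hayes, *An $l^p$-version of von Neumann dimension for Banach space representations of sofic groups*, arXiv:1110.5390.

[H2] B. Hayes, *An $l^p$-version of von Neumann dimension for Banach space representations of sofic groups II*, arXiv:1302.2286.

[H3] B. Hayes, *Polish models and sofic entropy*, J. Inst. Math. Jussieu 17 (2018).

[LP] F. Lust-Piquard, *Inégalités de Khintchine dans $C_p$ $(1<p<\infty)$*, C. R. Acad. Sci. Paris 303 (1986).

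[Mal] Yu. Malykhin, *Widths and rigidity*, Sb. Math. 215 (2024), 543–571.

[Mau] B. Maurey, *Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L^p$*, Astérisque 11 (1974).

[MP] N. Monod and H. D. Petersen, *An obstruction to $\ell^p$-dimension*, Ann. Inst. Fourier 64 (2014), 1363–1371.

[MSS] A. Marcus, D. Spielman and N. Srivastava, *Ramanujan graphs and the solution of the Kadison–Singer problem*, Proc. ICM 2014, arXiv:1408.4421.

[P] G. Pisier, *The Volume of Convex Bodies and Banach Space Geometry*, Cambridge University Press, 1989.

[ST] S. Szarek and N. Tomczak-Jaegermann, *On nearly Euclidean decomposition for some classes of Banach spaces*, Compositio Math. 40 (1980).

[TJ] N. Tomczak-Jaegermann, *The moduli of smoothness and convexity and the Rademacher averages of trace classes $S_p$*, Studia Math. 50 (1974).
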